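\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumptions}{Assumptions}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{An elementary proof of the uniform rate for kernel density estimators with variable bandwidths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Gin\'e and Sang (2010) that the Hall--Hu--Marron variable bandwidth estimator converges at the rate $((\log n)/n)^{4/9}$, almost surely, uniformly where the density is bounded below and uniformly over classes of densities with four derivatives. The error bound is shown to hold for every sample that gives approximately the right mass to short intervals. Bernstein's inequality for binomial variables is the only probabilistic tool.
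\end{abstract}

\section{Introduction and statement of the main result}

Let $X_1,X_2,\dots$ be independent observations from a law $P$ on $\mathbb R$ with density $f$, and let $K$ be a symmetric probability kernel. The classical estimator
$$
\hat f(x;b)=\frac1{nb}\sum_{i=1}^nK\left(\frac{x-X_i}{b}\right)
$$
has in general a bias of order $b^2$, however smooth $f$ may be. Abramson (1982) found that the bandwidth $h/f^{1/2}(X_i)$ at the observation $X_i$ removes the second order term of the bias. Distant observations can spoil this effect (Terrell and Scott (1992)), so Hall, Hu and Marron (1995) discarded them and considered, for a constant $B>0$, the `ideal' estimator
\begin{equation}\label{ideal}
\bar f(t;h)=\frac1{nh}\sum_{i=1}^nf^{1/2}(X_i)K\left(\frac{t-X_i}{h}f^{1/2}(X_i)\right)I(|t-X_i|<Bh).
\end{equation}
The `true' estimator uses, in place of the unknown $f$, a preliminary estimator computed from the same data:
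\begin{equation}\label{true}
\hat f(t;b,h)=\frac1{nh}\sum_{i=1}^n\hat f^{1/2}(X_i;b)K\left(\frac{t-X_i}{h}\hat f^{1/2}(X_i;b)\right)I(|t-X_i|<Bh).
\end{equation}
Gin\'e and Sang (2010) determined the rate of convergence of (\ref{true}) in the supremum norm. Their result is uniform in the density, in the following sense.

\begin{definition}
Random variables $Z_n=Z_n(X_1,\dots,X_n;f)$ are $O_{\rm a.s.}(a_n)$ uniformly in $f\in\cal D$ if, for some $M<\infty$,
$$\lim_{k\to\infty}\sup_{f\in\cal D}{\Pr}_f\Big\{\sup_{n\ge k}|Z_n|/a_n>M\Big\}=0.$$
\end{definition}

Let ${\cal D}_C$ be the set of four times continuously differentiable densities with $\|f^{(k)}\|_\infty\le C$ for $0\le k\le4$. We write $a_n\asymp a_n'$ if $a_n/a_n'$ is eventually bounded away from zero and infinity.

\begin{theorem}[Gin\'e and Sang]\label{main}
Let $K\ge0$ be even and four times continuously differentiable, with integral $1$ and support in $[-T,T]$. Let $C,r>0$, $B\ge T/r^{1/2}$, $0\le\eta<1$, and
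$$h_{1,n}\asymp n^{-(2+\eta)/9},\qquad h_{2,n}\asymp((\log n)/n)^{1/9}.$$
Set $D_r=\{t:f(t)>r,\ |t|<1/r\}$ and $\hat D_r^n=\{t:\hat f(t;h_{1,n})>2r,\ |t|<1/r\}$. Then
$$
\sup_{t\in D_r\cup\hat D_r^n}\big|\hat f(t;h_{1,n},h_{2,n})-f(t)\big|=O_{\rm a.s.}\left(\left(\frac{\log n}{n}\right)^{4/9}\right)\quad\hbox{uniformly in }f\in{\cal D}_C.
$$
\end{theorem}

This contains Theorems 1 and 2 of their article, since their classes ${\cal D}_{C,z}$, which also prescribe a modulus of continuity $z$ for $f^{(4)}$, are subsets of ${\cal D}_C$. Our purpose is to give a simple proof. We derive the theorem from a statement that involves no probability. Let $P_n=n^{-1}\sum_{i=1}^n\delta_{X_i}$ and, for a finite signed measure $\nu$, define
$$
\Delta_h(\nu)=\sup\{|\nu(I)|:I\hbox{ is an interval of length at most }h\}.
$$
An integrable function $e$ is identified here with the measure $e(x)dx$.

\begin{theorem}\label{det}
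Let $K,C,r,B$ be as in Theorem \ref{main} and let $A>0$. There are $M<\infty$ and $h_0>0$, depending only on $K,A,B,C,r$, with the following property. If $f\in{\cal D}_C$, $0<h\le h_0$, and $X_1,\dots,X_n$ are any points such that
\begin{equation}\label{disc}
\Delta_h(P_n-P)\le Ah^5,
\end{equation}
then, for every $b\in[h^3,h^2]$,
$$
\|\hat f(\cdot\,;b)-f\|_\infty\le Mh^2\qquad\hbox{and}\qquad\sup_{t:f(t)>r}|\hat f(t;b,h)-f(t)|\le Mh^4.
$$
\end{theorem}

The difficulty with (\ref{true}) is that the weights depend on the data being weighted. Following Hall and Marron (1988) and Hall, Hu and Marron (1995), Gin\'e and Sang expand the weights and obtain a double sum over the sample. They control its Hoeffding decomposition by entropy bounds for several Vapnik--\v Cervonenkis classes, the inequality of Talagrand (1996), and that of Major (2006) for $U$-processes. The same decomposition underlies the later work of Gin\'e and Sang (2013) and Nakarmi and Sang (2018) on a related estimator of McKay (1993). Here no double sum appears. Condition (\ref{disc}) bounds the integral against $P_n-P$ of {\it every} function that varies slowly on the scale $h$, so it does not matter whether the function depends on the data. The same condition forces the preliminary estimator to vary slowly on that scale, and its error to have small integrals over short intervals.

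The tools are classical. Integration by parts against $P_n-P$ is used for kernel estimators in Nadaraya (1965), and sharp bounds of the type (\ref{disc}) are due to Stute (1982). Closest in method is Sch\"afer (1986), who applied local deviation bounds for the empirical measure to estimators with bandwidths that depend on the sample point; see also the survey of Wied and Wei\ss bach (2012). The bias expansion below is that of Hall (1990), McKay (1993) and Jones, McKay and Hu (1994). What we believe to be new is that the single bound (\ref{disc}) also controls the whole effect of the preliminary estimator to fourth order.

Section 2 treats the ideal estimator, Section 3 treats the true one and proves both theorems, and the Appendix verifies (\ref{disc}) for independent observations. Exceptional sets will be covered by explicit Borel sets, so all probabilities may be read as outer probabilities. A supremum over the empty set is zero.

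\section{The ideal estimator}

\begin{assumptions}\label{ass1}
$K,A,B,C,r$ are as in Theorem \ref{det}, $f\in{\cal D}_C$, $0<h\le\min(1,r/(4BC))$, and $t$ is a point with $f(t)>r$.
\end{assumptions}

These are in force in this section and the next. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $K,A,B,C,r$. Put
$$
J=(t-Bh,t+Bh),\qquad\psi(w,y)=y^{1/2}K(wy^{1/2}),\qquad S(g,\nu)=\frac1h\int_J\psi\left(\frac{x-t}h,g(x)\right)d\nu(x).
$$
Since $K$ is even, $\bar f(t;h)=S(f,P_n)$ and $\hat f(t;b,h)=S(\hat f(\cdot\,;b),P_n)$.

On the closure $\bar J$ we have $f\ge r-CBh\ge3r/4$. Hence, whenever $\|g-f\|_\infty\le r/4$,
\begin{equation}\label{rect}
\left(\frac{x-t}h,\,g(x)\right)\in R:=[-B,B]\times[r/2,C+r]\qquad\hbox{for all }x\in\bar J.
\end{equation}
On the fixed rectangle $R$, the function $\psi$ and its partial derivatives up to order four are continuous and $O(1)$.

\subsection{Stochastic part of the ideal estimator}

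\begin{lemma}\label{parts}
Let $\nu$ be a finite signed measure and let $\varphi$ be continuously differentiable on an interval $[u,v]$ of length $\ell$. Then
$$
\left|\int_{(u,v)}\varphi\,d\nu\right|\le\left(1+\frac\ell h\right)\Big(\sup_{[u,v]}|\varphi|+\ell\sup_{[u,v]}|\varphi'|\Big)\Delta_h(\nu).
$$
\end{lemma}

\begin{proof}
Write $\varphi(x)=\varphi(u)+\int_u^x\varphi'(y)dy$. By Fubini's theorem,
$$\int_{(u,v)}\varphi\,d\nu=\varphi(u)\,\nu((u,v))+\int_u^v\varphi'(y)\,\nu((y,v))\,dy.$$
Each subinterval of $(u,v)$ is a disjoint union of at most $1+\ell/h$ intervals of length at most $h$.
\end{proof}

We bound the stochastic part with a general function $g$ in the place of $f$.

\begin{proposition}\label{stoch}
Assume (\ref{disc}). For every continuously differentiable $g$ with $\|g-f\|_\infty\le r/4$,
$$|S(g,P_n)-S(g,P)|\lesssim(1+h\|g'\|_\infty)\,h^4.$$
\end{proposition}

\begin{proof}
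By (\ref{rect}) and the chain rule, $\varphi(x)=\psi((x-t)/h,g(x))$ satisfies $|\varphi|\lesssim1$ and $|\varphi'|\lesssim h^{-1}+\|g'\|_\infty$ on $\bar J$. Apply Lemma \ref{parts} on $J$ with $\nu=P_n-P$, and divide by $h$.
\end{proof}

\subsection{Bias of the ideal estimator}

\begin{proposition}\label{bias}
$|S(f,P)-f(t)|\lesssim h^4$.
\end{proposition}

\begin{proof}
Let $G(w,x)=f(x)\psi(w,f(x))=f^{3/2}(x)K(wf^{1/2}(x))$. By (\ref{rect}) with $g=f$ and the chain rule, $|\partial_x^4G|\lesssim1$ on $[-B,B]\times\bar J$. So Taylor's formula gives
\begin{equation}\label{taylor}
S(f,P)=\int_{-B}^BG(w,t+hw)\,dw=\sum_{k=0}^3\frac{h^k}{k!}\int_{-B}^Bw^k\,\partial_x^kG(w,t)\,dw+O(h^4).
\end{equation}
For $x$ in the open set $\{f>r\}$ we have $Bf^{1/2}(x)\ge T$, and the substitution $v=wf^{1/2}(x)$ yields
$$
\int_{-B}^Bw^kG(w,x)\,dw=\tau_kf^{1-k/2}(x),\qquad\hbox{where }\tau_k=\int v^kK(v)\,dv.
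$$
Differentiating $k$ times at $x=t$ under the integral sign, we find that the $k$-th integral in the sum in (\ref{taylor}) equals $\tau_k(f^{1-k/2})^{(k)}(t)$. For $k=0$ this is $f(t)$. It vanishes for $k=1,3$ because $\tau_k=0$, and for $k=2$ because $f^{1-k/2}$ is constant.
\end{proof}

Propositions \ref{stoch} (with $g=f$) and \ref{bias} show that, under (\ref{disc}),
\begin{equation}\label{idealrate}
|\bar f(t;h)-f(t)|\lesssim h^4.
\end{equation}

\section{Comparison of the true estimator with the ideal one}

\begin{assumptions}\label{ass2}
In addition to Assumptions \ref{ass1}, condition (\ref{disc}) holds and $h^3\le b\le h^2$.
\end{assumptions}

From now on $g=\hat f(\cdot\,;b)$ is the preliminary estimator, a continuously differentiable density.

\begin{lemma}\label{pilot}
Under Assumptions \ref{ass2},
$$\|g-f\|_\infty\lesssim h^2,\qquad\|g'\|_\infty\lesssim h^{-1},\qquad\Delta_h(g-f)\lesssim h^5.$$
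The point $t$ plays no role in these bounds.
\end{lemma}

\begin{proof}
Let $\nu=P_n-P$ and $f_b(x)=\int K(u)f(x-bu)\,du$. Then $\|f_b'\|_\infty\le C$ and, since $K$ is even,
\begin{equation}\label{fb}
\|f_b-f\|_\infty\le CT^2b^2/2\lesssim h^4.
\end{equation}
For $j=0,1$, Lemma \ref{parts} on the interval $(x-Tb,x+Tb)$, whose length is at most $2Th$, gives
$$
|g^{(j)}(x)-f_b^{(j)}(x)|=\frac1{b^{j+1}}\left|\int K^{(j)}\left(\frac{x-y}b\right)d\nu(y)\right|\lesssim\frac{h^5}{b^{j+1}}\le h^{2-3j}.
$$
The first two bounds follow. If $I$ is an interval of length at most $h$, then by Fubini's theorem
$$
\left|\int_I(g-f_b)\,dx\right|=\left|\int K(u)\,\nu(I-bu)\,du\right|\le Ah^5,
$$
while $\int_I|f_b-f|\,dx\lesssim h^5$ by (\ref{fb}). This is the third bound.
\end{proof}

Choose $0<h_0\le\min(1,r/(4BC))$, depending only on $K,A,B,C,r$, so that the first bound in Lemma \ref{pilot} implies $\|g-f\|_\infty\le r/4$ for $h\le h_0$.

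\begin{proposition}\label{compare}
Under Assumptions \ref{ass2}, if $h\le h_0$ then $|\hat f(t;b,h)-\bar f(t;h)|\lesssim h^4$.
\end{proposition}

\begin{proof}
By Lemma \ref{pilot}, $h\|g'\|_\infty\lesssim1$. Proposition \ref{stoch}, applied to $g$ and to $f$, therefore gives
$$\hat f(t;b,h)-\bar f(t;h)=S(g,P_n)-S(f,P_n)=S(g,P)-S(f,P)+O(h^4).$$
With $g_s=(1-s)f+sg$, the fundamental theorem of calculus gives the identity
$$
S(g,P)-S(f,P)=\frac1h\int_J\varphi(x)(g-f)(x)\,dx,\qquad\varphi(x)=f(x)\int_0^1\partial_y\psi\left(\frac{x-t}h,g_s(x)\right)ds.
$$
For $0\le s\le1$, the function $g_s$ satisfies (\ref{rect}) and $\|g_s'\|_\infty\lesssim h^{-1}$. Hence $|\varphi|\lesssim1$ and $|\varphi'|\lesssim h^{-1}$ on $\bar J$. By Lemma \ref{parts} with $d\nu=(g-f)dx$, and then Lemma \ref{pilot},
$$|S(g,P)-S(f,P)|\lesssim h^{-1}\Delta_h(g-f)\lesssim h^4,$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
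The first bound is in Lemma \ref{pilot}. The second follows from (\ref{idealrate}) and Proposition \ref{compare}, whose constants do not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $h=h_{2,n}$ and $b=h_{1,n}$. Choose $c$ such that $(\log n)/n\le c^2h^9$ for large $n$, and take $M$ and $h_0$ from Theorem \ref{det} with $A=c(C+14)$. We have
$$
b/h^2\asymp n^{-\eta/9}(\log n)^{-2/9}\to0,\qquad b/h^3\asymp n^{(1-\eta)/9}(\log n)^{-1/3}\to\infty.
$$
So for all $n\ge n_0$, with $n_0$ independent of $f$, we have $h^3\le b\le h^2$, $(\log n)/n\le h\le h_0$ and $Mh^2\le r$. By Lemma \ref{intervals} in the Appendix, (\ref{disc}) then holds outside an event of probability at most $2n^{-2}$. When it holds, the first bound of Theorem \ref{det} gives $\hat D_r^n\subset D_r$, and the second bounds the error on $D_r$ by $Mh^4$. Thus, for $k\ge n_0$,
$$
\sup_{f\in{\cal D}_C}{\Pr}_f\Big\{\sup_{n\ge k}\ h_{2,n}^{-4}\sup_{t\in D_r\cup\hat D_r^n}|\hat f(t;h_{1,n},h_{2,n})-f(t)|>M\Big\}\le\sum_{n\ge k}\frac2{n^2}.
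$$
The right side tends to zero as $k\to\infty$, and $h_{2,n}^4\asymp((\log n)/n)^{4/9}$.
\end{proof}

\begin{remark}{\rm
The proof gives slightly more than Theorem \ref{main}. The restriction $|t|<1/r$ can be dropped. Also, one event serves all $b\in[h^3,h^2]$, so the preliminary bandwidth may be chosen from the data within this range. We do not recover the auxiliary result of Gin\'e and Sang (2010, Proposition 3) that identifies the leading term of $\hat f-\bar f$, which is not needed for the rate.}
\end{remark}

\section{Appendix: An exponential bound for short intervals}

We use Bernstein's inequality in the following form (see e.g. Boucheron, Lugosi and Massart (2013), Chapter 2): if $N$ is binomial with parameters $n$ and $p$, then for $u>0$,
\begin{equation}\label{bern}
\Pr\{|N/n-p|>u\}\le2\exp\left(-\frac{nu^2}{2p+2u/3}\right).
\end{equation}
The next lemma is a crude form of the oscillation bound of Stute (1982), proved by the usual discretization.

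\begin{lemma}\label{intervals}
Let $X_1,\dots,X_n$ be independent with density $f\le C$, where $n\ge3$, and let $h\ge(\log n)/n$. Outside an event of probability at most $2n^{-2}$,
$$\Delta_h(P_n-P)\le(C+14)\sqrt{h(\log n)/n}.$$
\end{lemma}

\begin{proof}
Put $s=\sqrt{h(\log n)/n}$ and $\lambda=C+12$, and note that $1/n\le s\le h$. Partition $\mathbb R$ into $n$ intervals of $P$-measure $1/n$, called cells. A block is a union of consecutive cells, and there are at most $n^2$ blocks. If $U$ is a block with $P(U)\le\lambda h$, then (\ref{bern}) gives
$$
\Pr\{|P_n(U)-P(U)|>\lambda s\}\le2\exp\left(-\frac{\lambda^2h\log n}{3\lambda h}\right)\le2n^{-4}.
$$
Hence, outside an event of probability at most $2n^{-2}$, all such blocks satisfy $|P_n(U)-P(U)|\le\lambda s$.

Let $I$ be an interval of length at most $h$. Let $I^-$ be the union of the cells contained in $I$, and $I^+$ the union of those that meet $I$. Each is a block or is empty, and they differ by at most two cells. In particular $P(I^\pm)\le Ch+2/n\le\lambda h$. Since $I^-\subset I\subset I^+$, outside the above event
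$$
|P_n(I)-P(I)|\le\max_\pm|P_n(I^\pm)-P(I^\pm)|+2/n\le(\lambda+2)s,
$$
as claimed.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abramson, I. (1982). On bandwidth variation in kernel estimates -- a square root law. {\it Ann. Statist.} 10, 1217--1223.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). {\it Concentration Inequalities}. Oxford University Press.
\item Gin\'e, E. and Sang, H. (2010). Uniform asymptotics for kernel density estimators with variable bandwidths. {\it J. Nonparametr. Stat.} 22, 773--795. arXiv:1007.4350.
\item Gin\'e, E. and Sang, H. (2013). On the estimation of smooth densities by strict probability densities at optimal rates in sup-norm. {\it IMS Collections} 9, 128--149. arXiv:1006.0971.
\item Hall, P. (1990). On the bias of variable bandwidth curve estimators. {\it Biometrika} 77, 529--535.
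\item Hall, P., Hu, T.-C. and Marron, J. S. (1995). Improved variable window kernel estimates of probability densities. {\it Ann. Statist.} 23, 1--10.
\item Hall, P. and Marron, J. S. (1988). Variable window width kernel estimates of probability densities. {\it Probab. Theory Related Fields} 80, 37--49.
\item Jones, M. C., McKay, I. J. and Hu, T.-C. (1994). Variable location and scale kernel density estimation. {\it Ann. Inst. Statist. Math.} 46, 521--535.
\item Major, P. (2006). An estimate on the supremum of a nice class of stochastic integrals and U-statistics. {\it Probab. Theory Related Fields} 134, 489--537.
\item McKay, I. J. (1993). A note on bias reduction in variable-kernel density estimates. {\it Canad. J. Statist.} 21, 367--375.
\item Nadaraya, E. A. (1965). On non-parametric estimates of density functions and regression curves. {\it Theory Probab. Appl.} 10, 186--190.
\item Nakarmi, J. and Sang, H. (2018). Central limit theorem for the variable bandwidth kernel density estimators. {\it J. Korean Statist. Soc.} 47, 201--215. arXiv:1712.00541.
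\item Sch\"afer, H. (1986). Local convergence of empirical measures in the random censorship situation with application to density and rate estimators. {\it Ann. Statist.} 14, 1240--1245.
\item Stute, W. (1982). The oscillation behavior of empirical processes. {\it Ann. Probab.} 10, 86--107.
\item Talagrand, M. (1996). New concentration inequalities in product spaces. {\it Invent. Math.} 126, 505--563.
\item Terrell, G. R. and Scott, D. W. (1992). Variable kernel density estimation. {\it Ann. Statist.} 20, 1236--1265.
\item Wied, D. and Wei\ss bach, R. (2012). Consistency of the kernel density estimator: a survey. {\it Statist. Papers} 53, 1--21.
\end{list}}

\end{document}
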